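\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}[lemma]{Definition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\sphere}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title{Distance-exact kernels and geometric regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 28A75. Secondary: 44A12, 42B20}
\keywords{Regularized distance, uniform rectifiability, exterior Radon transform}

\begin{document}

\begin{abstract}
The main theorem of Engelstein, Jeznach, and Mayboroda \cite{EJM} asserts that, for all dimensions $d<n$ and exponents $\alpha>0$, some non-constant kernel has a regularized distance which is a fixed multiple of the Euclidean distance outside every $d$-plane. We show that this is false as stated: such a kernel exists if and only if $d=n-1$ and $\alpha$ is an integer. In that range we give an explicit kernel and a short proof of every conclusion of the theorem. Its assertion about radial kernels is proved for all $d$, $n$, and $\alpha$.
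\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of David and Semmes \cite{DS}, much effort has gone into recognizing the rectifiability of a set from analytic objects attached to it. One such object, available in every co-dimension, is the regularized distance of David, Feneuil, and Mayboroda \cite{DFM}. David, Engelstein, and Mayboroda \cite{DEM} proved that the oscillation of its gradient detects both rectifiability and uniform rectifiability. Engelstein, Jeznach, and Mayboroda \cite{EJM} then inserted a kernel into the definition and asked which kernels preserve these characterizations. Their answer centers on the kernels that reproduce the Euclidean distance outside planes. Here we determine when non-constant kernels of this kind exist.

We first fix the setting. Throughout, $1\le d<n$ are integers, $\alpha>0$, and $\mu$ is a $d$-Ahlfors regular measure on $\R^n$ with support $E$:
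\[
C_0^{-1}r^d\le \mu(B(Q,r))\le C_0r^d,\qquad Q\in E,\ r>0.
\]
We put $\Omega=\R^n\setminus E$ and $\delta_E=\dist(\cdot,E)$. For a kernel $K$ and $x\in\Omega$, let
\[
R_{K,\mu}(x)=\int\frac{K(x-y)}{|x-y|^{d+\alpha}}\,d\mu(y),\qquad D_{K,\mu}=R_{K,\mu}^{-1/\alpha}.
\]
The set of $d$-dimensional subspaces of $\R^n$ is denoted by $G(n,d)$. For $V\in G(n,d)$ and $\mu=\HD^d|_V$ we write $R_{K,V}$ and $D_{K,V}$. We also write $K_\lambda=K(\lambda\,\cdot)$.

\begin{defn}
A kernel $K\in C^2(\R^n\setminus\{0\})$ is distance-standard if $\inf K>0$ and $|x|^m|\nabla^mK(x)|$ is bounded for $m=0,1,2$.
\end{defn}

The oscillation of $|\nabla D_{K,\mu}|$ is measured in two ways. We say that $|\nabla D_{K,\mu}|$ has \emph{non-tangential limits} at $Q\in E$ if, for every $\eta\in(0,1)$, it converges as $x\to Q$ within
\[
\Gamma_\eta(Q)=\{x\in\Omega:\ \delta_E(x)\ge\eta|x-Q|\}.
\]
We say that $D_{K,\mu}$ satisfies the \emph{usual square function estimate} (USFE) if $F_{K,\mu}=\delta_E\,\bigl|\nabla|\nabla D_{K,\mu}|^2\bigr|$ obeys
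\[
\sup_{Q\in E,\ r>0}\ r^{-d}\int_{B(Q,r)\cap\Omega}F_{K,\mu}^2\,\delta_E^{d-n}\,dx<\infty .
\]
With the usual notions of rectifiability \cite{Mattila} and uniform rectifiability \cite{DS}, the characterizations at issue are that, for every $\mu$,
\begin{align}
&\mu\text{ is rectifiable}\iff|\nabla D_{K,\mu}|\text{ has non-tangential limits $\mu$-a.e.},\label{q1}\\
&\mu\text{ is uniformly rectifiable}\iff D_{K,\mu}\text{ satisfies the USFE}.\label{q2}
\end{align}
The condition on the kernel considered in \cite{EJM} is
\begin{equation}\label{exact}
D_{K,V}=c\,\delta_V\quad\text{on }\R^n\setminus V,\qquad\text{for every }V\in G(n,d).
\end{equation}
Here $c$ is a single constant. If $c$ is allowed to depend on $V$, the kernel is called \emph{distance-exact}.

The main theorem of that paper, \cite[Theorem 1.5]{EJM}, makes four assertions for all $d<n$ and $\alpha>0$:
\begin{enumerate}[(a)]
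\item some non-constant, smooth, distance-standard $K$ satisfies \eqref{exact};
\item \eqref{q1} and \eqref{q2} hold for such $K$;
\item $K$ can be chosen so that $K_\lambda$ converges in $C^1_{\rm loc}(\R^n\setminus\{0\})$ to a non-constant kernel as $\lambda\downarrow0$;
\item a rotation invariant $K$ satisfies \eqref{exact} if and only if it is constant.
\end{enumerate}

\emph{Assertions \textup{(a)} and \textup{(c)} are false in this generality, so the theorem cannot be proved as stated.} The case $n=3$, $d=1$, $\alpha=2$ is quick to check. If $K$ satisfies \eqref{exact}, then for a suitable constant $c'$ the function $(K(z)-c')|z|^{-3}$ has integral zero on every line missing the origin. Its restriction to a $2$-plane missing the origin is continuous and integrable, with vanishing Radon transform, and so it is zero. Thus $K\equiv c'$.

We prove (b) and (d) in full, and we prove (a) and (c) for exactly those parameters for which they are true, under either reading of the constant $c$.

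\begin{thm}[Main Theorem]\label{t:main}
Let $1\le d<n$ be integers and let $\alpha>0$.
\begin{enumerate}[(i)]
\item A non-constant distance-standard kernel satisfying \eqref{exact} exists if and only if $d=n-1$ and $\alpha\in\N$. In that case one may take
\begin{equation}\label{example}
K(x)=2+\frac{\operatorname{Re}\,(x_1+ix_2)^{\alpha+1}}{|x|^{\alpha+1}}.
\end{equation}
\item A non-constant distance-standard, distance-exact kernel exists if and only if $d=n-1$. In that case one may take $K(x)=1+x_1^2/|x|^2$.
\item Every distance-standard, distance-exact kernel is homogeneous of degree zero. Hence \textup{(c)} holds for every non-constant one, and the rotation invariant ones are precisely the positive constants.
\item Every distance-standard, distance-exact kernel satisfies \eqref{q1}. If it is $C^3$, it also satisfies \eqref{q2}.
\end{enumerate}
\end{thm}

The arguments of \cite{EJM} for (a), (c), and (d) use the Hahn--Banach theorem, two smoothing procedures, a sum over lacunary scales, and Wiener's Tauberian theorem. In their place we need formula \eqref{example} and one lemma (Lemma \ref{l:key}), proved by Fourier inversion and integration by parts. Homogeneity also shortens the proof of (b), because rescaling no longer changes the kernel.

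The point of view is that \eqref{exact} concerns the null space of the exterior Radon transform, a well-studied object. Quinto \cite{Quinto} and Estrada and Rubin \cite{ER} described this null space using spherical harmonics, and Lemma \ref{l:key} can also be deduced from \cite[Theorem 3.7]{ER}. Our direct proof is closer to the Fourier argument by which Boman and Lindskog \cite[Theorem C]{BL} treat homogeneous functions of non-integer degree. The null functions behind \eqref{example} are classical, as is the device of restricting to a $(d+1)$-plane; see \cite{Helgason,ER}. The example in (ii), and the case $\alpha=1$ of \eqref{example}, are covered by \cite[Corollary B.3]{EJM}. Part (iv) is \cite[Theorems 2.2 and 2.3]{EJM}. Our proof of it follows the scheme of \cite{DEM,EJM}, but quotes only the classical rectifiability criteria on which those papers also rely.

Section \ref{s:exact} proves parts (i)--(iii), and Section \ref{s:geom} proves part (iv). Appendix \ref{s:app} locates the error in \cite{EJM} and shows that, in co-dimension at least two, (c) cannot be recovered by giving up exactness. All references to \cite{EJM} are to its arXiv version.

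\section{Distance-exact kernels}\label{s:exact}

In this section kernels are bounded and continuous on $\R^n\setminus\{0\}$, and they may change sign. Put $f_K(z)=K(z)|z|^{-d-\alpha}$, so that $R_{K,V}(x)=\int_{x+V}f_K\,d\HD^d$.

\begin{defn}
A kernel $K$ is distance-exact if for every $V\in G(n,d)$ there is $b_V\in\R$ such that
\begin{equation}\label{bV}
\int_{x+V}f_K\,d\HD^d=b_V\,\delta_V(x)^{-\alpha},\qquad x\notin V.
\end{equation}
It is distance-orthogonal if $b_V=0$ for all $V$.
\end{defn}

For positive kernels this agrees with the earlier definition, and \eqref{exact} says that $b_V$ does not depend on $V$. The kernel $1$ satisfies \eqref{bV} with $b_V=\kappa:=\int_{\R^d}(1+|y|^2)^{-(d+\alpha)/2}\,dy$. Consequently, for every $K$,
\begin{equation}\label{size}
\int_{x+V}|f_K|\,d\HD^d\le\kappa\|K\|_\infty\,\delta_V(x)^{-\alpha}.
\end{equation}

\subsection{Distance-orthogonal kernels}

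\begin{lemma}\label{l:key}
Let $d=n-1$ and let $H$ be distance-orthogonal. Then $H$ is homogeneous of degree zero, and $H\equiv0$ unless $\alpha\in\N$.
\end{lemma}

\begin{proof}
Fix an integer $m\ge\alpha$. For $\phi\in C_c^\infty(\R^n)$ put $L\phi(z)=\partial_s^m[\phi(sz)]\big|_{s=1}$. Fourier inversion in polar coordinates gives
\[
L\phi(z)=\int_{\sphere^{n-1}}h_\omega(z\cdot\omega)\,d\omega,\qquad
h_\omega(t)=\frac{(it)^m}{(2\pi)^n}\int_0^\infty e^{i\rho t}\,\widehat\phi(\rho\omega)\,\rho^{m+n-1}\,d\rho .
\]
Since $n\ge2$, we can integrate by parts $m+1$ times with no boundary terms. Thus $|h_\omega(t)|\le C\min\{|t|^m,|t|^{-1}\}$ uniformly in $\omega$, and this bound is integrable against $|t|^{-\alpha}dt$. By \eqref{size}, Fubini's theorem applies and yields
\[
\int_{\R^n}f_H\,L\phi\,dz=\int_{\sphere^{n-1}}\int_\R h_\omega(t)\Bigl(\int_{\{z\cdot\omega=t\}}f_H\,d\HD^{n-1}\Bigr)dt\,d\omega=0 .
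\]
Now take $\phi(r\theta)=u(r)v(\theta)$ with $u\in C_c^\infty(0,\infty)$ and $v\in C^\infty(\sphere^{n-1})$. Then $L\phi=r^mu^{(m)}(r)v(\theta)$. As $v$ is arbitrary and $H$ is continuous,
\[
\int_0^\infty r^{m-\alpha}H(r\theta)\,u^{(m)}(r)\,dr=0\qquad\text{for every }\theta\in\sphere^{n-1}.
\]
So $r^{m-\alpha}H(r\theta)$ is a polynomial in $r$ of degree less than $m$; that is,
\[
H(r\theta)=\sum_{j=1}^m c_j(\theta)\,r^{\alpha-j}.
\]
This is bounded on $0<r<\infty$, so $c_j(\theta)=0$ whenever $j\ne\alpha$.
\end{proof}

\begin{lemma}\label{l:slice}
Let $d\le n-2$ and let $H$ be distance-orthogonal. Then $H\equiv0$.
\end{lemma}

\begin{proof}
Fix $x\ne0$ and a subspace $U\subset x^\perp$ of dimension $d+1$. The kernel $\tilde H(u)=|u|^{d+\alpha}f_H(x+u)$ on $U$ is continuous, and it is bounded because $|u|\le|x+u|$. It is distance-orthogonal in $U$, since $f_{\tilde H}(u)=f_H(x+u)$ and no $d$-plane in $x+U$ meets the origin. By Lemma \ref{l:key}, $\tilde H$ is homogeneous of degree zero. But $\tilde H(u)\to0$ as $u\to0$, so $\tilde H\equiv0$. Hence $f_H(x+u)=0$ for $u\in U\setminus\{0\}$, and $H(x)=0$ by continuity.
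\end{proof}

\subsection{Homogeneity and non-existence}

The next proposition contains part (iii) of Theorem \ref{t:main} and the ``only if'' halves of (i) and (ii).

\begin{prop}\label{p:rigid}
Let $K$ be distance-exact.
\begin{enumerate}[(1)]
\item $K$ is homogeneous of degree zero. In particular, if $K$ is rotation invariant, it is constant.
\item If $b_V$ is independent of $V$, and either $d\le n-2$ or $\alpha\notin\N$, then $K$ is constant.
\item If $d\le n-2$ and $K\in C^1(\R^n\setminus\{0\})$, then $K$ is constant.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $R_{K_\lambda,V}(x)=\lambda^\alpha R_{K,V}(\lambda x)$, the kernel $K_\lambda$ satisfies \eqref{bV} with the same $b_V$ as $K$. So $K_\lambda-K$ is distance-orthogonal, and by the two lemmas it is homogeneous of degree zero. Telescoping gives $K(\lambda^jx)-K(x)=j\,(K(\lambda x)-K(x))$ for all $j\in\N$. As $K$ is bounded, $K(\lambda x)=K(x)$.

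(2) If $b_V=b$ for all $V$, then $K-b/\kappa$ is distance-orthogonal, and the lemmas show that it vanishes.

(3) Let $U$ be a subspace of dimension $d+1$ and let $e\perp U$ be a unit vector. If $V\in G(n,d)$ lies in $U$ and $\omega\in U$ is a unit normal to $V$, then
\[
\int_{se+t\omega+V}f_K\,d\HD^d=b_V\,(s^2+t^2)^{-\alpha/2},\qquad s>0,\ t\in\R .
\]
By (1), $|\nabla f_K(z)|\le C|z|^{-d-\alpha-1}$. We may therefore differentiate at $s=1$ and then integrate in $t$:
\[
\int_{e+U}\partial_ef_K\,d\HD^{d+1}=-\alpha\,b_V\int_\R(1+t^2)^{-1-\alpha/2}\,dt .
\]
The left side does not involve $V$. Thus $b_V=b_{V'}$ whenever $V$ and $V'$ lie in a common subspace of dimension $d+1$. Any two elements of $G(n,d)$ are joined by finitely many such steps, by exchanging basis vectors one at a time. So $b_V$ is independent of $V$, and (2) applies.
\end{proof}

\subsection{Existence in co-dimension one}

\begin{proof}[End of the proof of Theorem \ref{t:main} \textup{(i)} and \textup{(ii)}]
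Let $d=n-1$ and $V=\omega^\perp$ with $|\omega|=1$. Both proposed kernels are smooth, non-constant, homogeneous of degree zero, and at least $1$. In particular they are distance-standard.

For (i), let $k=\alpha+1$, $p(z)=\operatorname{Re}\,(z_1+iz_2)^k$, and $H=p/|z|^k$. The polynomial $p$ is harmonic and homogeneous of degree $k$, so its Kelvin transform $p(z)|z|^{2-n-2k}=f_H(z)$ is harmonic away from $0$. Hence $R_{H,V}$ is harmonic off $V$. It depends only on $t=x\cdot\omega$, so it is affine in $t$ on each side of $V$. By \eqref{size} it tends to $0$ as $|t|\to\infty$, and therefore it vanishes. Thus $K=2+H$ satisfies \eqref{bV} with $b_V=2\kappa$.

For (ii), the kernel is even and homogeneous, so the substitution $z=tz'$ gives $R_{K,V}(t\omega)=|t|^{-\alpha}R_{K,V}(\omega)$ for all $t\ne0$. This is \eqref{bV}.
\end{proof}

\section{Oscillation of the gradient and geometric regularity}\label{s:geom}

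We now prove part (iv). Fix a distance-standard, distance-exact kernel $K$, and drop it from the notation. We write $\delta=\delta_E$. Unless indicated otherwise, constants depend only on $n,d,\alpha,K$, and $C_0$.

Summing over dyadic shells gives $R_\mu\simeq\delta^{-\alpha}$ and $|\nabla^jR_\mu|\le C\delta^{-\alpha-j}$ for $j\le2$. Hence $D_\mu\simeq\delta$ and $F_\mu\le C$. A measure $\nu=\theta\HD^d|_P$, with $\theta>0$ and $P$ an affine $d$-plane, is called \emph{flat}. By exactness, $|\nabla D_\nu|$ is constant off $P$ for every flat $\nu$.

For $Q\in E$ and $r>0$, set $\mu_{Q,r}(A)=r^{-d}\mu(Q+rA)$. Since $K$ is homogeneous,
\begin{equation}\label{scale}
D_{\mu_{Q,r}}(X)=r^{-1}D_\mu(Q+rX),
\end{equation}
so $|\nabla D|$ and $F$ are invariant under this rescaling. We will use the numbers
\[
b\beta(Q,r)=\frac1r\inf_P\Bigl(\sup_{E\cap B(Q,r)}\delta_P+\sup_{P\cap B(Q,r)}\delta_E\Bigr),\qquad
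a(Q,r)=\inf_{\nu\text{ flat}}\|\mu-\nu\|_{Q,r}.
\]
Here $P$ ranges over affine $d$-planes, and $\|\sigma\|_{Q,r}=r^{-d-1}\sup|\int\phi\,d\sigma|$, the supremum being over $1$-Lipschitz functions $\phi$ that vanish outside $B(Q,r)$. Note that $a\le C$, and that
\begin{equation}\label{mono}
\|\sigma\|_{Q',r'}\le(r/r')^{d+1}\|\sigma\|_{Q,r}\qquad\text{if }B(Q',r')\subset B(Q,r).
\end{equation}
Call a function $g\ge0$ on $E\times(0,\infty)$ \emph{Carleson} if
\[
\sup_{Q_0\in E,\ \rho>0}\ \rho^{-d}\int_{B(Q_0,\rho)}\int_0^\rho g(Q,r)\,\frac{dr}r\,d\mu(Q)<\infty .
\]
We quote the following classical facts about a $d$-Ahlfors regular measure $\mu$.
\begin{enumerate}[(A)]
\item If $\mu$ is rectifiable, then for $\mu$-a.e.\ $Q$ the measures $\mu_{Q,r}$ converge weakly to a flat measure as $r\downarrow0$ \cite[Theorem 2.83]{AFP}.
\item If $b\beta(Q,r)\to0$ as $r\downarrow0$ for $\mu$-a.e.\ $Q$, then $\mu$ is rectifiable. This is the Marstrand--Mattila criterion \cite[Theorem 16.2]{Mattila}; the hypothesis and Ahlfors regularity make $E$ weakly linearly approximable.
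\item If $\mathbf 1_{\{b\beta>\epsilon\}}$ is Carleson for every $\epsilon>0$, then $\mu$ is uniformly rectifiable \cite[Theorem I.2.4]{DS}.
\item If $\mu$ is uniformly rectifiable, then $a^2$ is Carleson \cite[Theorem 1.2]{Tolsa}; see \cite[Lemma 5.9]{DFM} for this continuous form.
\end{enumerate}

\subsection{Blow-ups}

Any sequence $\mu_j=\mu_{Q_j,r_j}$ has a subsequence converging weakly to a $d$-Ahlfors regular measure $\mu_\infty$. By the lower regularity bound, the supports satisfy $\delta_{E_j}\to\delta_{E_\infty}$ locally uniformly. Moreover,
\begin{equation}\label{conv}
D_{\mu_j}\to D_{\mu_\infty}\quad\text{in }C^2_{\rm loc}(\Omega_\infty),\qquad\Omega_\infty=\R^n\setminus E_\infty .
\end{equation}
Indeed, let $i\le2$ and let $X$ range over a compact subset of $\Omega_\infty$. The region $|y|>\rho$ contributes $O(\rho^{-\alpha})$ to $\int\nabla^if_K(X-y)\,d\mu_j(y)$ for large $\rho$, uniformly in $j$. After a continuous cutoff, the remaining integrands are bounded and equicontinuous near $E_\infty$, so weak convergence applies uniformly in $X$.

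The next lemma is a version of \cite[Theorem 3.1 and Corollary 3.2]{DEM}.

\begin{lemma}\label{l:flat}
If $|\nabla D_{\mu_\infty}|$ is locally constant on $\Omega_\infty$, then $E_\infty$ is a $d$-plane. Consequently $b\beta(Q_j,r_j)\to0$ along the subsequence.
\end{lemma}

\begin{proof}
We omit the subscript $\infty$. Let $O$ be a component of $\Omega$, with $|\nabla D|=c$ on $O$. Since $D\simeq\delta$, we have $c>0$; put $u=D/c$. Differentiating $|\nabla u|^2=1$ gives $\nabla^2u\,\nabla u=0$. So the integral curves of $\nabla u$ are straight lines, on which $u$ grows at unit rate. As $u\simeq\delta$, they stay in $O$ as long as $u>0$. Thus, for $x\in O$, $e=\nabla u(x)$, and $p=x-u(x)e$, we have $p\in E$ and
\[
p+te\in O,\qquad u(p+te)=t\qquad\text{for all }t>0 .
\]
In particular $\delta\le u$ on $O$. Integrating $\nabla u$ along the segment from $x$ to a nearest point of $E$ gives $u\le\delta$. Hence $\delta=u$ on $O$, and $\delta\in C^2(\Omega)$. Also, $E$ misses all the open balls $B(p+te,t)$, whose union is an open half-space containing $x$. So $E$ is an intersection of half-spaces, and is convex.

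Being convex and $d$-Ahlfors regular, $E$ spans a $d$-plane $P$. Suppose that $E\ne P$. Choose $q$ in the relative boundary of $E$, a unit outer normal $v$ to $E$ at $q$ parallel to $P$, and a vector $w\ne0$ orthogonal to $P$. The function $\psi(y)=\delta(y)^2=\delta(y+w)^2-|w|^2$ is $C^2$ on $P$. Its Hessian vanishes in the relative interior of $E$, and hence at $q$. This contradicts $\psi(q+tv)=t^2$ for $t>0$.
\end{proof}

\subsection{Non-tangential limits and rectifiability}

\begin{proof}[Proof of \eqref{q1}]
Let $\mu$ be rectifiable, and let $Q$ be a point as in (A), with flat limit $\nu$. Let $x_j\to Q$ in $\Gamma_\eta(Q)$, and put $r_j=|x_j-Q|$ and $X_j=(x_j-Q)/r_j$. Every limit point $X$ of $(X_j)$ has distance at least $\eta$ from $\spt\nu$. By \eqref{scale} and \eqref{conv}, $|\nabla D_\mu(x_j)|\to|\nabla D_\nu(X)|$ along the corresponding subsequence. This value does not depend on $X$, so the non-tangential limit exists.

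Conversely, suppose that the limit $\ell_\eta$ in $\Gamma_\eta(Q)$ exists for each $\eta$. Let $r_j\downarrow0$, and pass to a subsequence with $\mu_{Q,r_j}\rightharpoonup\mu_\infty$. If $\delta_{E_\infty}(X)>\eta|X|$, then $Q+r_jX\in\Gamma_\eta(Q)$ for large $j$, and so $|\nabla D_{\mu_\infty}(X)|=\ell_\eta$. The open sets $\{X:\delta_{E_\infty}(X)>\eta|X|\}$ cover $\Omega_\infty$, so Lemma \ref{l:flat} applies. Since $(r_j)$ was arbitrary, $b\beta(Q,r)\to0$ as $r\downarrow0$. If this holds for $\mu$-a.e.\ $Q$, then $\mu$ is rectifiable by (B).
\end{proof}

\subsection{From the USFE to uniform rectifiability}

\begin{proof}[Proof of $\Leftarrow$ in \eqref{q2}]
For $M\ge1$, consider the scale-invariant quantity
\[
J_M(Q,r)=\int_{B(Q,Mr)\cap\{\delta>r/M\}}F_\mu^2\,\delta^{-n}\,dx .
\]
For each $\epsilon>0$ there is an $M$ such that $b\beta(Q,r)>\epsilon$ implies $J_M(Q,r)\ge1/M$. Otherwise we find $(Q_j,r_j)$ with $b\beta(Q_j,r_j)>\epsilon$ and $J_j(Q_j,r_j)<1/j$. By \eqref{conv}, a subsequential limit of $\mu_{Q_j,r_j}$ then has $F_{\mu_\infty}\equiv0$, contradicting Lemma \ref{l:flat}.

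A point $x$ contributes to $J_M(Q,r)$ only if $\delta(x)/M<r<M\delta(x)$ and $Q\in B(x,M^2\delta(x))$. By Fubini's theorem,
\[
\int_{B(Q_0,\rho)}\int_0^\rho J_M(Q,r)\,\frac{dr}r\,d\mu(Q)\le C_M\int_{B(Q_0,(M+1)\rho)\cap\Omega}F_\mu^2\,\delta^{d-n}\,dx .
\]
So the USFE makes $J_M$ Carleson. Since $\mathbf 1_{\{b\beta>\epsilon\}}\le MJ_M$, we conclude by (C).
\end{proof}

\subsection{From uniform rectifiability to the USFE}

Assume now that $K$ is $C^3$. By homogeneity, $|\nabla^jf_K(z)|\le C|z|^{-d-\alpha-j}$ for $j\le3$.

For every $Q\in E$ and $r>0$ there is a flat measure $\nu=\theta\HD^d|_P$ with
\begin{equation}\label{choice}
P\cap\overline B(Q,r/8)\ne\emptyset,\qquad C_1^{-1}\le\theta\le C_1,\qquad\|\mu-\nu\|_{Q,r}\le Ca(Q,r).
\end{equation}
To see this, test against $(r/8-|y-Q|)_+$ and $(r-|y-Q|)_+$. This gives constants $\epsilon_0>0$ and $C_1\ge1$ such that every flat $\nu$ with $\|\mu-\nu\|_{Q,r}<\epsilon_0$ satisfies the first two conditions. Those conditions define a compact family, so if $a(Q,r)<\epsilon_0$ we take a minimizer. If $a(Q,r)\ge\epsilon_0$, any member of the family will do.

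\begin{lemma}\label{l:planes}
Let $\nu,\nu'$ be flat measures with densities in $[C_1^{-1},C_1]$, whose planes $P,P'$ both meet $\overline B(Q,r/4)$. Then $\|\nu-\nu'\|_{Q,s}\le C\|\nu-\nu'\|_{Q,r}$ for all $s\ge r$.
\end{lemma}

\begin{proof}
Take $Q=0$ and $r=1$, and put $\epsilon=\|\nu-\nu'\|_{0,1}$. The test function $\psi(y)=\min\{\delta_{P'}(y),(1-|y|)_+\}$ vanishes on $P'$, so $\int\psi\,d\nu\le\epsilon$. As $\nu(B(0,1/2))\ge C^{-1}$, some $p\in P\cap B(0,1/2)$ satisfies $\delta_{P'}(p)\le2\psi(p)\le C\epsilon$.

Let $\nu''$ be the translate of $\nu'$ whose plane contains $p$. Then $\|\nu'-\nu''\|_{0,t}\le C\epsilon$ for all $t\ge1$. Both $\nu$ and $\nu''$ are invariant under rescaling about $p$, so $\|\nu-\nu''\|_{p,t}$ does not depend on $t$. By \eqref{mono},
\[
\|\nu-\nu''\|_{0,s}\le C\|\nu-\nu''\|_{p,2s}=C\|\nu-\nu''\|_{p,1/2}\le C\|\nu-\nu''\|_{0,1}\le C\epsilon .
\]
The triangle inequality finishes the proof.
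\end{proof}

\begin{lemma}\label{l:pointwise}
If $x\in\Omega$, $Q\in E\cap B(x,2\delta(x))$, and $4\delta(x)\le r\le8\delta(x)$, then
\[
F_\mu(x)\le C\sum_{k\ge0}2^{-k\alpha}a(Q,2^kr).
\]
\end{lemma}

\begin{proof}
Rescale so that $\delta(x)=1$. Put $r_k=2^kr$ and $a_k=a(Q,r_k)$, and choose $\nu_k$, with plane $P_k$, as in \eqref{choice} for $(Q,r_k)$. By \eqref{mono}, $\|\nu_l-\nu_{l-1}\|_{Q,r_{l-1}}\le C(a_l+a_{l-1})$. Lemma \ref{l:planes} carries this bound to every larger radius, so telescoping gives
\begin{equation}\label{tele}
\|\mu-\nu_0\|_{Q,r_k}\le C(a_0+\dots+a_k).
\end{equation}

Since $F_\mu\le C$, we may assume that $a_0$ is small. Testing $\mu-\nu_0$ against $(1-|y-x|)_+$, which vanishes on $E$, then shows that $P_0$ misses $B(x,1/2)$. Thus $1/2\le\delta_{P_0}(x)\le3$. It follows that, for both $\mu$ and $\nu_0$, the triple $(R,\nabla R,\nabla^2R)(x)$ lies in a fixed compact convex subset of $\{R>0\}$. The vector $\nabla|\nabla D|^2(x)$ is a smooth function of this triple, and it vanishes for $\nu_0$. Therefore
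\[
F_\mu(x)\le C\sum_{j=0}^2\Bigl|\int\nabla^jf_K(x-y)\,d(\mu-\nu_0)(y)\Bigr| .
\]
Choose $\chi\in C_c^\infty(1/4,1)$ with $\sum_{k\in\Z}\chi(2^{-k}t)=1$ for $t>0$. On the supports of $\mu$ and $\nu_0$, the integrand is the sum over $k\ge0$ of $\chi(2^{-k}|x-y|)\nabla^jf_K(x-y)$. The $k$-th term vanishes outside $B(Q,r_k)$ and has Lipschitz constant at most $C2^{-k(d+\alpha+1)}$. Hence
\[
F_\mu(x)\le C\sum_{k\ge0}2^{-k\alpha}\|\mu-\nu_0\|_{Q,r_k},
\]
and the lemma follows from \eqref{tele}.
\end{proof}

\begin{proof}[Proof of $\Rightarrow$ in \eqref{q2}]
Let $\mu$ be uniformly rectifiable, and put $A(Q,r)=\sum_{k\ge0}2^{-k\alpha}a(Q,2^kr)^2$. By (D) and the bound $a\le C$, the function $a(Q,2^kr)^2$ is Carleson with constant $O(1+k)$. So $A$ is Carleson. Apply the Cauchy--Schwarz inequality in Lemma \ref{l:pointwise} and average over $Q$ and $r$:
\[
F_\mu(x)^2\,\delta(x)^{d-n}\le C\delta(x)^{-n}\int_{B(x,2\delta(x))}\int_{4\delta(x)}^{8\delta(x)}A(Q,r)\,\frac{dr}r\,d\mu(Q).
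\]
A pair $(Q,r)$ appears on the right only if $x\in B(Q,r)$ and $\delta(x)\ge r/8$. The integral of $\delta^{-n}$ over such $x$ is at most $C$. Thus, for $Q_0\in E$ and $\rho>0$,
\[
\int_{B(Q_0,\rho)\cap\Omega}F_\mu^2\,\delta^{d-n}\,dx\le C\int_{B(Q_0,8\rho)}\int_0^{8\rho}A(Q,r)\,\frac{dr}r\,d\mu(Q)=O(\rho^d).
\]
This is the USFE, and the proof of Theorem \ref{t:main} is complete.
\end{proof}

\appendix

\section{Remarks on the original statement}\label{s:app}

\subsection{The existence argument}

The constructions in \cite{EJM} start from Theorem 2.8 there, which claims a non-zero distance-orthogonal kernel tending to $0$ at the origin and at infinity. By Lemmas \ref{l:key} and \ref{l:slice}, no such kernel exists for any $n$, $d$, $\alpha$.

The proof supposes that a point mass lies in the weak-star closure of the span of the measures $|z|^{-d-\alpha}\HD^d|_P$, where $0\notin P$. It then writes the point mass as the limit of a \emph{sequence} from the span and applies the uniform boundedness principle. However, the weak-star closure of a subspace can be larger than its set of sequential limits. The argument shows only that the point mass is not a sequential limit, which is not enough for the Hahn--Banach step. Theorems 2.7 and 2.12, Lemma 2.11, and the example in Theorem 3.3 of \cite{EJM} are all built on this kernel.

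\subsection{Kernels that are not distance-exact}

One might hope to keep assertions (b) and (c) in higher co-dimension by dropping \eqref{exact}. This is not possible either.

\begin{prop}
Let $d\le n-2$, and let $K$ be a distance-standard kernel satisfying \eqref{q1}. If $K_\lambda\to K_0$ in $C^1_{\rm loc}(\R^n\setminus\{0\})$ as $\lambda\downarrow0$, then $K_0$ is constant.
\end{prop}

\begin{proof}
The limit $K_0$ is positive, $C^1$, and homogeneous of degree zero. Fix $V\in G(n,d)$. By \eqref{q1} and translation invariance along $V$, the function $|\nabla D_{K,V}|$ has a limit $\ell$ at $0$ within $\Gamma_{1/2}(0)$, a cone which contains $V^\perp\setminus\{0\}$. Since $|\nabla D_{K_\lambda,V}(X)|=|\nabla D_{K,V}(\lambda X)|$, dominated convergence gives $|\nabla D_{K_0,V}|=\ell$ on $V^\perp\setminus\{0\}$.

Now $D_{K_0,V}$ is invariant along $V$ and homogeneous of degree one. At a maximum or minimum point on the unit sphere of $V^\perp$, its gradient is therefore radial, with length equal to its value. So both extreme values equal $\ell$, and $D_{K_0,V}=\ell\,\delta_V$. Thus $K_0$ is distance-exact, and it is constant by Proposition \ref{p:rigid}(3).
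\end{proof}

\begin{thebibliography}{DEM21}

\bibitem[AFP00]{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[BL09]{BL}
J.~Boman and F.~Lindskog, \emph{Support theorems for the Radon transform and Cram\'er--Wold theorems}, J. Theoret. Probab. \textbf{22} (2009), 683--710. arXiv:0802.4373.

\bibitem[DEM21]{DEM}
G.~David, M.~Engelstein, and S.~Mayboroda, \emph{Square functions, nontangential limits, and harmonic measure in codimension larger than $1$}, Duke Math. J. \textbf{170} (2021), 455--501. arXiv:1808.08882.

\bibitem[DFM19]{DFM}
G.~David, J.~Feneuil, and S.~Mayboroda, \emph{Dahlberg's theorem in higher co-dimension}, J. Funct. Anal. \textbf{276} (2019), 2731--2820.

\bibitem[DS93]{DS}
G.~David and S.~Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Mathematical Surveys and Monographs 38, American Mathematical Society, 1993.

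\bibitem[EJM22]{EJM}
M.~Engelstein, C.~Jeznach, and S.~Mayboroda, \emph{Non-local distance functions and geometric regularity}, arXiv:2208.07342 (2022).

\bibitem[ER16]{ER}
R.~Estrada and B.~Rubin, \emph{Null spaces of Radon transforms}, Adv. Math. \textbf{290} (2016), 1159--1182. arXiv:1504.03766.

\bibitem[Hel11]{Helgason}
S.~Helgason, \emph{Integral geometry and Radon transforms}, Springer, 2011.

\bibitem[Mat95]{Mattila}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[Qui83]{Quinto}
E.~T. Quinto, \emph{Singular value decompositions and inversion methods for the exterior Radon transform and a spherical transform}, J. Math. Anal. Appl. \textbf{95} (1983), 437--448.

\bibitem[Tol09]{Tolsa}
X.~Tolsa, \emph{Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality}, Proc. Lond. Math. Soc. (3) \textbf{98} (2009), 393--426.

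\end{thebibliography}

\end{document}
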